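\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title[A short proof of Gorbovickis's theorem]{A short proof of the Kneser--Poulsen inequality for balls with few intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
According to the Kneser--Poulsen conjecture, moving the centers of finitely many balls in $\bbE^d$ farther apart cannot decrease the volume of their union. Gorbovickis proved this when each pairwise intersection of the initial balls meets at most $d+1$ of the remaining ones. We give a short, self-contained proof of his theorem. Its ingredients are the Gaussian integral, the Weierstrass approximation theorem and inclusion--exclusion.
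\end{abstract}

\maketitle

\section{Notation}
We write $\bbE^n$ for Euclidean $n$-space and fix integers $d,N\ge1$. A \emph{configuration} is an $N$-tuple $\bfp=(\bfp_1,\dots,\bfp_N)$ of points of $\bbE^d$, not necessarily distinct. For two configurations $\bfp$ and $\bfq$ we put
$$
\delta_{ij}=|\bfq_i-\bfq_j|^2-|\bfp_i-\bfp_j|^2,
$$
and we call $\bfq$ an \emph{expansion} of $\bfp$ when all $\delta_{ij}\ge0$. The closed ball in $\bbE^d$ with center $\bfz$ and radius $r$ is $B_d(\bfz,r)$, and $\Vol_d$ is Lebesgue measure. Radii are positive; a ball that is empty or a single point can be discarded from every statement below. Integrals over an affine subspace refer to the Lebesgue measure of that subspace. The letter $I$ always denotes a nonempty subset of $\{1,\dots,N\}$, and $|I|$ is its cardinality.

\section{Introduction}
Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser} proposed the following conjecture in the 1950s, originally for congruent balls.

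\begin{conj}\label{KP}
For all radii $r_1,\dots,r_N$ and every expansion $\bfq$ of a configuration $\bfp$ in $\bbE^d$,
\begin{equation}\label{KPineq}
\Vol_d\left[\bigcup_{i=1}^N B_d(\bfp_i,r_i)\right]\le
\Vol_d\left[\bigcup_{i=1}^N B_d(\bfq_i,r_i)\right].
\end{equation}
\end{conj}

Csik\'os~\cite{Csikos} proved~\eqref{KPineq} for continuous expansions. Bezdek and Connelly~\cite{BC} proved it for $d=2$, and in all dimensions for $N\le d+3$. The last bound was recently raised to $d+4$ by Wu and Peng~\cite{WP} and to $d+5$ by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}. See~\cite{BLN} for a survey. Our subject is a theorem of Gorbovickis that allows any number of balls, and so is not covered by these bounds.

\begin{theorem}[{\cite[Theorem~2.2]{Gor}}]\label{MainTh}
Suppose that for all $i\ne j$ the set $B_d(\bfp_i,r_i)\cap B_d(\bfp_j,r_j)$ meets $B_d(\bfp_l,r_l)$ for at most $d+1$ indices $l\notin\{i,j\}$. Then~\eqref{KPineq} holds for every expansion $\bfq$ of $\bfp$ in $\bbE^d$.
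\end{theorem}

We prove directly the following version, which contains Theorem~\ref{MainTh} and is obtained from it in~\cite{Gor} by passing to a limit.

\begin{theorem}[{\cite[Corollary~2.3]{Gor}}]\label{OpenTh}
Suppose that for all $i\ne j$ there are at most $d+1$ indices $l\notin\{i,j\}$ such that $B_d(\bfp_i,r_i)$, $B_d(\bfp_j,r_j)$ and $B_d(\bfp_l,r_l)$ have a common interior point. Then~\eqref{KPineq} holds for every expansion $\bfq$ of $\bfp$ in $\bbE^d$.
\end{theorem}

The only earlier proof known to us is the one in~\cite{Gor}. It applies Csik\'os's formula for the derivative of the volume in a space of dimension $d+2k\ge N-1$, and differentiates the volumes of the Voronoi walls $k$ times. It also needs bounds and continuity for these derivatives, a perturbation into general position, and Kirszbraun's theorem~\cite{Kirszbraun}.

None of these steps occurs below. We replace the indicator of each ball by a differentiable function of the squared distance to its center. The change in the smoothed volume of an intersection of at most $d+3$ balls is then a sum of nonnegative integrals over $(d+2)$-dimensional subspaces (Lemma~\ref{KeyLemma}). This identity is linear in each of the functions, so it suffices to check it for Gaussians, where it amounts to differentiating an exponential once. Inclusion--exclusion then gives the theorem.

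Several ideas come from earlier work. The path from $\bfp$ to $\bfq$ is Alexander's~\cite{Alexander}, parametrized as in~\cite{ABPR}. The use of two extra dimensions is due to Bezdek and Connelly~\cite{BC}, and Lemma~\ref{KeyLemma} is a smoothed counterpart of their way of applying Csik\'os's formula. Gorbovickis~\cite{Gor} observed that the contribution of a pair of balls involves only the balls meeting their intersection. Gaussian convolution was applied to the conjecture in~\cite{AALMZ,AL25,AL26}. The closest of these papers is~\cite{AL26}, where Aishwarya and Li use it, with two extra Gaussian coordinates, to recover~\eqref{KPineq} when the whole expansion can be performed continuously in $\bbE^{d+2}$. No such motion is assumed here. Finally, interpolating and using the sign of mixed second derivatives is the scheme of Kahane's comparison inequality~\cite{Kahane}, and identifying such a derivative by testing on exponentials is a device of Royen's proof of the Gaussian correlation inequality~\cite{Royen}.

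\section{Gaussians and exponential sums}
We begin with two standard facts from calculus.

\begin{lemma}\label{GaussLemma}
Let $\bfz_l\in\bbE^n$ and $a_l>0$ for $l\in I$, and let $a=\sum_{l\in I}a_l$. Then
$$
\int_{\bbE^n}\prod_{l\in I}e^{-a_l|\bfx-\bfz_l|^2}\,d\bfx
=\Bigl(\frac\pi a\Bigr)^{n/2}
\exp\Bigl(-\frac1a\sum_{\substack{i,j\in I\\ i<j}}a_ia_j|\bfz_i-\bfz_j|^2\Bigr).
$$
\end{lemma}
\begin{proof}
Put $\bfc=\frac1a\sum_l a_l\bfz_l$. Expanding the squares gives
$$
\sum_l a_l|\bfx-\bfz_l|^2=a|\bfx-\bfc|^2+\frac1a\sum_{i<j}a_ia_j|\bfz_i-\bfz_j|^2,
$$
and the integral of $e^{-a|\bfx-\bfc|^2}$ over $\bbE^n$ is $(\pi/a)^{n/2}$.
\end{proof}

By an \emph{exponential sum} we mean a finite linear combination of the functions $e^{-s},e^{-2s},e^{-3s},\dots$ on $[0,\infty)$.

\begin{lemma}\label{ApproxLemma}
Let $f\colon[0,\infty)\to\bbR$ be a $C^1$ function with bounded support. For every $\varepsilon>0$ there is an exponential sum $h$ such that
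$$
|f(s)-h(s)|\le\varepsilon e^{-s}\quad\text{and}\quad
|f'(s)-h'(s)|\le\varepsilon e^{-s}\quad\text{for all }s\ge0.
$$
\end{lemma}
\begin{proof}
Write $f(s)=g(e^{-s})$, where $g\in C^1[0,1]$ vanishes near $0$. The Weierstrass theorem, applied to $g'$, gives a polynomial $P$ with $P(0)=0$ and $|g'-P'|\le\varepsilon$ on $[0,1]$. Then $|g(y)-P(y)|\le\varepsilon y$, so $h(s)=P(e^{-s})$ satisfies both inequalities.
\end{proof}

\section{Smoothed intersections along a path from $\bfp$ to $\bfq$}
For $t\in[0,1]$ consider the points
$$
\bfp_l(t)=\bigl(\sqrt{1-t}\,\bfp_l,\ \sqrt t\,\bfq_l,\ 0\bigr)\in\bbE^{2d+1}.
$$
The last coordinate only serves to make the dimension at least $d+2$ when $d=1$. We have
\begin{equation}\label{DistEq}
|\bfp_i(t)-\bfp_j(t)|^2=|\bfp_i-\bfp_j|^2+t\,\delta_{ij}.
\end{equation}
If $|I|\le d+3$, then the points $\bfp_l(t)$, $l\in I$, lie in some affine subspace $X_I(t)$ of dimension exactly $d+2$.

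Let $f_1,\dots,f_N$ be $C^1$ functions on $[0,\infty)$ such that $f_l(s)$ and $f_l'(s)$ are $O(e^{-s})$. For every $I$ define
$$
V_I(\bfp)=\int_{\bbE^d}\prod_{l\in I}f_l\bigl(|\bfx-\bfp_l|^2\bigr)\,d\bfx,
$$
and define $V_I(\bfq)$ in the same way. For $|I|\le d+3$ and $i<j$ in $I$, put
\begin{equation}\label{WDef}
W_{I,ij}(t)=\frac{\delta_{ij}}{\pi}\int_{X_I(t)}f_i'\,f_j'\prod_{l\in I\setminus\{i,j\}}f_l\;d\bfx .
\end{equation}
Here, and in every integral over such a subspace, $f_l$ and $f_l'$ are evaluated at $|\bfx-\bfp_l(t)|^2$. The value of~\eqref{WDef} does not depend on the choice of $X_I(t)$, because any two choices are related by an isometry fixing the points $\bfp_l(t)$, $l\in I$. In particular, $X_I(t)$ need not depend continuously on $t$.

\begin{lemma}\label{KeyLemma}
Let $f_1,\dots,f_N$ be $C^1$ functions with bounded support, and let $|I|\le d+3$. Then the functions $W_{I,ij}$ are continuous on $[0,1]$, and
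\begin{equation}\label{KeyEq}
V_I(\bfp)=V_I(\bfq)+\sum_{\substack{i,j\in I\\ i<j}}\int_0^1W_{I,ij}(t)\,dt .
\end{equation}
\end{lemma}
\begin{proof}
We first check the conclusion for the functions $f_l(s)=e^{-a_ls}$, where the $a_l$ are positive integers. With all indices running over $I$, put $a=\sum_l a_l$ and
$$
G(t)=\Bigl(\frac\pi a\Bigr)^{d/2}\exp\Bigl(-\frac1a\sum_{i<j}a_ia_j|\bfp_i(t)-\bfp_j(t)|^2\Bigr).
$$
Lemma~\ref{GaussLemma} with $n=d$ gives $V_I(\bfp)=G(0)$ and $V_I(\bfq)=G(1)$. Since $f_i'f_j'=a_ia_jf_if_j$, the same lemma with $n=d+2$ gives
$$
W_{I,ij}(t)=\frac{a_ia_j\delta_{ij}}{a}\,G(t).
$$
By~\eqref{DistEq}, the sum of these functions over $i<j$ is $-G'(t)$, and~\eqref{KeyEq} follows. All terms are linear in each $f_l$, $l\in I$, so the conclusion holds whenever the $f_l$ are exponential sums.

Now let the $f_l$ be as in the statement. For $0<\varepsilon\le1$ choose exponential sums $h_l$ by Lemma~\ref{ApproxLemma}. The functions $f_l,f_l',h_l,h_l'$ are bounded in absolute value by $Ce^{-s}$, with $C$ independent of $\varepsilon$. Replace the $f_l$ by the $h_l$, one factor at a time. The integrands defining $V_I(\bfp)$, $V_I(\bfq)$ and $W_{I,ij}(t)$ change by at most
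$$
\varepsilon\,|I|\,C^{|I|-1}\prod_{l\in I}e^{-|\bfx-\bfz_l|^2},
$$
where $\bfz_l$ is $\bfp_l$, $\bfq_l$ or $\bfp_l(t)$, respectively. By Lemma~\ref{GaussLemma}, the integrals change by $O(\varepsilon)$, uniformly in $t$. Letting $\varepsilon\to0$ proves both the continuity and~\eqref{KeyEq}.
\end{proof}

\section{The smoothed volume of the union}

\begin{proof}[Proof of Theorems~\ref{MainTh} and~\ref{OpenTh}]
For $i<j$, let $S_{ij}$ consist of $i$, $j$ and all $l$ for which $B_d(\bfp_i,r_i)$, $B_d(\bfp_j,r_j)$ and $B_d(\bfp_l,r_l)$ have a common interior point. Under the hypothesis of either theorem, $|S_{ij}|\le d+3$. Fix $k>0$ and take
$$
f_l(s)=1-\exp\bigl(-k\max\{r_l^2-s,0\}^2\bigr).
$$
This function is $C^1$ and nonincreasing, has values in $[0,1]$, and is positive exactly when $s<r_l^2$. Since $\delta_{ij}\ge0$ and $f_i'f_j'\ge0$, every term of~\eqref{KeyEq} is nonnegative. This has two consequences.

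\smallskip
(i) \emph{If $|I|\le d+3$, $i<j$ belong to $I$, and $I\not\subseteq S_{ij}$, then $V_I(\bfp)$, $V_I(\bfq)$ and $\int_0^1W_{I,ij}(t)\,dt$ all vanish.} Indeed, the initial balls indexed by $I$ have no common interior point, so $V_I(\bfp)=0$. Hence each term on the right of~\eqref{KeyEq} is zero.

\smallskip
(ii) \emph{If $|I|>d+3$, then $V_I(\bfp)=V_I(\bfq)=0$.} Indeed, choose $i<j$ in $I$ and then $l\in I\setminus S_{ij}$. For both configurations we have $0\le V_I\le V_{\{i,j,l\}}$, and $V_{\{i,j,l\}}=0$ by~(i).

\smallskip
Now put
$$
U(\bfp)=\int_{\bbE^d}\Bigl[1-\prod_{l=1}^N\Bigl(1-f_l\bigl(|\bfx-\bfp_l|^2\bigr)\Bigr)\Bigr]d\bfx
=\sum_I(-1)^{|I|-1}V_I(\bfp),
$$
and define $U(\bfq)$ in the same way. Using first~(ii), and then Lemma~\ref{KeyLemma} together with~(i), we obtain
\begin{align*}
U(\bfq)-U(\bfp)
&=\sum_{|I|\le d+3}(-1)^{|I|}\bigl(V_I(\bfp)-V_I(\bfq)\bigr)\\
&=\sum_{i<j}\int_0^1\sum_{\{i,j\}\subseteq I\subseteq S_{ij}}(-1)^{|I|}\,W_{I,ij}(t)\,dt .
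\end{align*}
Because $|S_{ij}|\le d+3$, the single subspace $X_{S_{ij}}(t)$ can serve as $X_I(t)$ for all $I\subseteq S_{ij}$. The inner sum can therefore be taken under the integral in~\eqref{WDef}, where it factors:
\begin{equation}\label{FinalEq}
U(\bfq)-U(\bfp)=\sum_{i<j}\frac{\delta_{ij}}{\pi}\int_0^1\!\int_{X_{S_{ij}}(t)}
f_i'\,f_j'\prod_{l\in S_{ij}\setminus\{i,j\}}(1-f_l)\;d\bfx\,dt .
\end{equation}
The integrands are nonnegative, so $U(\bfp)\le U(\bfq)$.

As $k\to\infty$, the integrands defining $U(\bfp)$ and $U(\bfq)$ increase to the indicators of the corresponding unions of open balls. Spheres have measure zero, so monotone convergence gives~\eqref{KPineq}.
\end{proof}

\begin{remark}
In Lemma~\ref{KeyLemma}, the bound $|I|\le d+3$ is used only to provide the subspaces $X_I(t)$. For $d=2$, the subspace $\bbE^4\times\{0\}$ serves for every $I$. Then~\eqref{FinalEq} holds for arbitrary disks with each $S_{ij}$ replaced by $\{1,\dots,N\}$, and steps~(i) and~(ii) are not needed. So the same computation also proves the planar case of Conjecture~\ref{KP}, due to Bezdek and Connelly~\cite{BC}.
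\end{remark}

\end{document}
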